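# Sharp boundary regularity for Cauchy–Riemann equations in arbitrary Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrheim proved $W^{k+1,p}$-regularity for Banach space valued Cauchy–Riemann equations whose totally real boundary condition is modelled on a subspace of an $L^p$-space. We show that for non-integer $s$ the full gain from $W^{s,p}$ to $W^{s+1,p}$ holds in every Banach space. For integer $s$ it holds exactly in the spaces satisfying an interior Calderón–Zygmund inequality, which include all UMD spaces. We also remove the loss of integrability at $k=1$, obtain sharp smoothness requirements on the complex structure and the submanifold, and prove an estimate that is linear in the inhomogeneous term. It follows that pseudoholomorphic curves in any smooth almost complex Banach manifold are smooth up to a smooth totally real boundary.

## 1. Introduction

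Let $X$ be a real Banach space and $\mathcal L\subset X$ a submanifold. Let $\Omega$ be relatively open in $\mathbb H=\{x+iy:y\ge0\}$, and let $J:\Omega\to\operatorname{End}X$ satisfy $J^2=-1$. We study

$$\partial_xu+J\partial_yu=G,\qquad u(x)\in\mathcal L\quad(x\in\Omega\cap\mathbb R),\tag{1}$$

under the totally real condition

$$X=T_{u(x)}\mathcal L\oplus J(x)T_{u(x)}\mathcal L\qquad(x\in\Omega\cap\mathbb R).\tag{2}$$

Local regularity on $\Omega$ includes regularity up to $\Omega\cap\mathbb R$.

### Previous results

Wehrheim [W, Theorem 1.2] assumes

$(H_p)$: $\mathcal L$ is modelled on a closed subspace of an $L^p$-space.

For smooth $\mathcal L$ and $J\in W^{k+1,\infty}$, she proves that $u,G\in W^{k,p}$ implies $u\in W^{k+1,p}_{\rm loc}$ when $k\ge2$. For $k=1$ she needs $u,G\in W^{1,2p}$. She also states an estimate for $u$ uniformly close to a fixed smooth map. Nguyen [N, Appendix C] gives a refined and corrected version, and Daemi, Fukaya and Lipyanskiy [DFL, Appendix B] give a variant. Both work with subspaces of $L^p$-spaces. Sukhov and Tumanov [ST] study pseudoholomorphic discs in Hilbert space.

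For linear elliptic problems, the role of the UMD property in $L^p$-theory is well known [DHP, GMS, ABK]. It is also known that linear multiplier theorems on Besov spaces need no such property [A1].

In finite dimensions, the Sobolev theory for smooth $\mathcal L$ is in [MS, Appendix B]. Ivashkovich and Sukhov [IS] prove that $C^{k,\alpha}$ almost complex structures and $C^{k+1,\alpha}$ boundary conditions give $C^{k+1,\alpha}$ discs. For planar conformal maps, the boundary exponent $s+1-1/p$ used below appears in [APS].

### Results

We write $W^{s,p}$ for the Sobolev space if $s$ is an integer, and for the Sobolev–Slobodeckij space otherwise. We call $\mathcal L$ *of class $C^r$* if it is locally the zero set of a submersion $\phi:V\to Z$ with finite $C^r$-norm, where $V\subset X$ is open and $Z$ is a Banach space.

For an integer $k\ge0$, say that $X$ has property $\mathrm{CZ}_{k,p}$ if

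$$\|\nabla^{k+1}w\|_p\le C\|\nabla^k\bar\partial w\|_p\qquad\text{for all }w\in C_c^\infty(\mathbb C;X_{\mathbb C}),$$

where $X_{\mathbb C}$ is the complexification. Every UMD space has this property for all $k$ and $1<p<\infty$, by the vector-valued Mikhlin theorem [HNVW].

Throughout, the exponents satisfy

$$1<p<\infty,\quad s\ge0,\quad (s+1)p>2,\quad \sigma:=s+1-\tfrac1p,\quad r>\max(1,\sigma),$$

$$t\ge\max(1,s),\quad p\le m<\infty,\quad tm>2,\quad m=p\ \text{ if }t=s\notin\mathbb Z .$$

In particular, $(t,m)=(s,p)$ is allowed when $s\ge1$ and $sp>2$. For continuous $u$ we read (1) in distributions, with $J\partial_yu:=\partial_y(Ju)-(\partial_yJ)u$.

**Theorem A.** *Let $X$ be any Banach space. If $s$ is an integer, assume $\mathrm{CZ}_{s,p}$. Let $\mathcal L$ be of class $C^r$.*

*(i) Let $J\in W^{t,m}_{\rm loc}$ and $G\in W^{s,p}_{\rm loc}$, and let $u$ satisfy (1) and (2). Suppose that $u$ is locally Hölder continuous with some positive exponent, or that $u$ is continuous and $X$ is UMD. Then $u\in W^{s+1,p}_{\rm loc}(\Omega;X)$.*

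*(ii) Let $\Omega'\Subset\Omega$ be relatively open. Let $u_0$ be a continuous map and $J_0$ a continuous family of complex structures, satisfying the boundary condition in (1) and condition (2). There is $\delta>0$ such that for every $c$ there is $C$ with the following property. If $u,J,G$ are as in (i) and*

$$\|u-u_0\|_\infty+\|J-J_0\|_\infty\le\delta,\qquad\|J\|_{W^{t,m}(\Omega)}\le c,$$

*then*

$$\|u\|_{W^{s+1,p}(\Omega')}\le C\big(1+\|G\|_{W^{s,p}(\Omega)}\big).$$

*(iii) Suppose that $X$ is UMD, $m>2$, and the defining maps $\phi$ can be chosen with bounded derivatives of all orders. Then one $\delta$ works in (ii) for all integers $s=t\ge1$.*

The condition on $\phi$ in (iii) holds if $\mathcal L$ is real analytic, or smooth and finite dimensional. Theorem C(f) shows that it cannot be omitted, here or in [W, Theorem 1.2(ii)].

Condition $(H_p)$ implies that $X$ is UMD. For $s=k\ge1$ the comparison with [W] is as follows.

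| | [W] | Theorem A |
|---|---|---|
| Target | $(H_p)$ | $\mathrm{CZ}_{k,p}$, which is necessary |
| $G$ | $W^{k,p}$; $W^{1,2p}$ if $k=1$ | $W^{k,p}$ |
| $u$, a priori | $W^{k,p}$; $W^{1,2p}$ if $k=1$ | Hölder; continuous if $X$ is UMD |
| $J$ | $W^{k+1,\infty}$ | $W^{k,p}$; $W^{1,2+\varepsilon}$ if $kp\le2$ |
| $\mathcal L$ | smooth | $C^r$ with $r>k+1-1/p$ |
| Sobolev norms in the bound | those of $G$ and $u-u_0$ | that of $G$ only |

With no assumption on the target, Wehrheim's other hypotheses still give $u\in W^{k+1-\varepsilon,p}_{\rm loc}$ for all small $\varepsilon>0$.

**Corollary B.** *Let $(M,\mathcal J)$ be a smooth almost complex manifold modelled on any Banach space. Let $\mathcal L\subset M$ be a smooth submanifold with $TM|_{\mathcal L}=T\mathcal L\oplus\mathcal JT\mathcal L$. Every $\mathcal J$-holomorphic map $u:(\Omega,\Omega\cap\mathbb R)\to(M,\mathcal L)$ of class $W^{1,p}_{\rm loc}$, $p>2$, is smooth up to the boundary.*

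**Theorem C (sharpness).**

*(a) If $X$ admits a complex structure and fails $\mathrm{CZ}_{k,p}$, then Theorem A(i) fails for $s=k$, even for constant $J$.*

*(b) $\mathrm{CZ}_{0,p}$ is equivalent to UMD. For every $k$, $\mathrm{CZ}_{k,p}$ implies that $X$ has nontrivial type and satisfies the one-sided UMD inequality*

$$\Big\|\sum d_j\Big\|_p\le C\,\mathbb E\Big\|\sum\epsilon_jd_j\Big\|_p$$

*for martingale differences $d_j$ and independent random signs $\epsilon_j$. In particular, $\mathrm{CZ}_{k,p}$ fails for $L^1$, $c_0$ and the reflexive space $(\bigoplus_n\ell_1^n)_{\ell_2}$.*

*(c) Theorem A(i) fails for every non-integer $r$ with $1<r\le\sigma$, even for $X=\mathbb C$, $J=i$, $G=0$.*

*(d) For every Hölder continuous $\mu:\mathbb C\to\mathbb C$ with compact support, there are a complex structure $J$ on $\mathbb C^2$, depending affinely on $\mu(z)$, and an interior solution $u$ with $G=0$, such that $u\in W^{s+1,p}_{\rm loc}$ forces $\mu\in W^{s,p}$.*

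*(e) Continuity of $u$ cannot be replaced by $u\in W^{1,2}$, even for $X=\mathbb C$ and closed real analytic $\mathcal L$.*

*(f) For some smooth $\mathcal L$ in a Hilbert space, no single $\delta$ works in Theorem A(ii) for all integers $s=k$. This remains so if $\|u\|_{W^{k,\infty}}$ is added to the right side.*

I do not know whether $\mathrm{CZ}_{k,p}$ implies UMD when $k\ge1$, or whether continuity suffices in Theorem A(i) for non-UMD spaces.

The loss at $k=1$ in [W] comes from straightening $\mathcal L$, which puts a nonlinearity into the interior equation. We instead leave the nonlinearity on the boundary. There it acts on the trace space $B^\sigma_{p,p}$, where estimates do not depend on the geometry of $X$. We then construct an iteration that converges to the given solution in a weak Hölder norm and stays bounded in a scale-invariant Sobolev norm.

## 2. Function spaces

### Standard facts

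The following hold for functions with values in any Banach space; see [A2, Chapter VII], [HNVW, Chapter 14] and [SSS].

For $a>0$ and $1<\mu<\infty$, the space $B^a_\mu:=B^a_{\mu,\mu}(\mathbb R^d)$ has the equivalent norms

$$\Big(\|v\|_\mu^\mu+\int_{|h|\le1}\|\Delta_h^Mv\|_\mu^\mu\frac{dh}{|h|^{a\mu+d}}\Big)^{1/\mu}\quad\text{and}\quad\big\|(2^{ja}\|v_j\|_\mu)_{j\ge0}\big\|_{\ell^\mu}.\tag{3}$$

Here $M>a$ is any integer, $\Delta_hv=v(\cdot+h)-v$, and $v=\sum v_j$ is a Littlewood–Paley decomposition. The second expression also bounds the norm of any series whose $j$th term has spectrum in $\{|\xi|\le C2^j\}$.

For non-integer $a$ we have $W^{a,\mu}=B^a_\mu$. The Sobolev embeddings, Poincaré inequalities, real interpolation identities and extension theorems for rectangles hold as in the scalar case. The trace map $W^{s+1,p}(\mathbb R^2)\to B^\sigma_p(\mathbb R)$ is bounded.

Decreasing $r$, we assume $r\notin\mathbb Z$. Fix

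$$0<\gamma<\min\{1,\ t-2/m,\ s+1-2/p\},\qquad q=2/(1-\gamma)>2 .$$

On rectangles, $W^{s,p}\subset L^q$, and both $W^{t,m}$ and $W^{s+1,p}$ embed in $W^{1,q}\subset C^\gamma$.

### Cells

The *unit cells* are $Q^\circ=(-1,1)^2$ and $Q^+=(-1,1)\times[0,1)$. A *cell* is a set $U=z_U+\rho_UQ_U$, where $Q_U$ is a unit cell and $z_U$ is real if $Q_U=Q^+$. We write $\lambda U$ for its dilate about $z_U$, and put

$$v_U(\zeta)=v(z_U+\rho_U\zeta),\qquad\zeta\in Q_U.$$

For cells $U$ inside a fixed cell $O$, we have, with $C$ independent of $U$,

$$\begin{gathered}\|\rho_Ug_U\|_{W^{s,p}}\le C\|g\|_{W^{s,p}(O)},\qquad\|w_U\|_{W^{s+1,p}}\le C\|w\|_{W^{s+1,p}(O)},\\ \|A_U-A(z_U)\|_{W^{t,m}}\le C\rho_U^\gamma\|A\|_{W^{t,m}(O)}.\end{gathered}\tag{4}$$

Indeed, the top seminorms scale by $\rho_U^{s+1-2/p}$ or $\rho_U^{t-2/m}$. The lowest-order terms are controlled by the embeddings into $L^q$ and $C^\gamma$, and the remaining terms by interpolation.

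### Products and compositions

Scalar versions of the next two lemmas are classical [RS]. We give proofs for arbitrary Banach spaces $E,E'$.

**Lemma 1.** *On a unit cell, $\|Av\|_{W^{s,p}}\le C\|A\|_{W^{t,m}}\|v\|_{W^{s,p}}$ for $A$ with values in $\operatorname{End}E$ and $v$ with values in $E$.*

*Proof.* Extend both functions with support in a fixed disc. For integer $s$, consider $\nabla^aA\,\nabla^bv$ with $a+b\le s$. If $a=0$, use $A\in L^\infty$. If $ap>2$, use $\nabla^bv\in L^\infty$. Otherwise $a=1$ and $p\le2$. Then use $\nabla A\in L^q$ and $W^{1,p}\subset L^\lambda$, where $1/\lambda=1/p-1/q$.

For non-integer $s$, write $Av=\sum A_{\le j}v_j+\sum A_jv_{<j}$. The first sum is controlled by $\|A\|_\infty\|v\|_{B^s_p}$. If $sp>2$, the second is controlled by $\|A\|_{B^s_p}\|v\|_\infty$.

If $sp\le2$, then $t>s$. Choose $\mu>2/s$ and $s'\in(s,t)$ with $s'-2/\mu<t-2/m$. Then $A\in B^{s'}_\mu$ and $v\in L^\lambda$, where $1/\lambda=1/p-1/\mu$. Hence $\|A_jv_{<j}\|_p\le C2^{-js'}\|A\|_{W^{t,m}}\|v\|_{W^{s,p}}$, which suffices. ∎

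**Lemma 2.** *Let $a>0$ and let $r>\max(1,a)$ be a non-integer. There is $\eta=\eta(r)\in(0,1)$ with the following property. If $F$ maps the unit ball of $E$ to $E'$, $F(0)=0$, and $v\in B^a_p(\mathbb R^d;E)$ satisfies $\|v\|_\infty\le\eta$, then*

$$\|F(v)\|_{B^a_p}\le C\|F\|_{C^r}\|v\|_{B^a_p}.$$

*Proof.* Normalize $\|F\|_{C^r}=1$, and put $n=\lfloor r\rfloor$, $M=n+1$. Fix $x,h$ and define

$$P(\tau)=\sum_{j=0}^n\binom\tau j\Delta_h^jv(x),\qquad\lambda=\max_{1\le j\le n}\|\Delta_h^jv(x)\|^{1/j}\le2 .$$

By Newton's formula, $P(l)=v(x+lh)$ for $l=0,\dots,n$, and $v(x+Mh)-P(M)=\Delta^M_hv(x)$. For small $\eta$, the set $P([0,M])$ lies in the unit ball. Also $\|P^{(l)}\|\le C\lambda^l$ on $[0,M]$ for $l\ge1$.

If $\lambda>0$, the function $\tau\mapsto F(P(\tau/\lambda))$ therefore has bounded $C^r$-norm on $[0,M\lambda]$. Its $M$th difference with step $\lambda$ has norm at most $C\lambda^r$. If $\lambda=0$, then $P$ is constant. In both cases,

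$$\|\Delta_h^M(F\circ v)(x)\|\le C\|\Delta_h^Mv(x)\|+C\sum_{j=1}^n\|\Delta_h^jv(x)\|^{r/j}.$$

Put $p_j=pr/j>p$ and $a_j=aj/r<j$, so that $a_jp_j=ap$. Take $p$th powers, integrate as in (3), and use $\|F(v)\|\le C\|v\|$. This gives

$$\|F(v)\|^p_{B^a_p}\le C\|v\|^p_{B^a_p}+C\sum_{j=1}^n\|v\|^{p_j}_{B^{a_j}_{p_j}}.$$

Now compute the last norms with $M$th differences. Since $\|v\|_\infty\le1$, we have $\|\Delta^M_hv\|_{p_j}^{p_j}\le C\|\Delta_h^Mv\|_p^p$ and $\|v\|_{p_j}^{p_j}\le\|v\|_p^p$. So each summand is at most $C\|v\|^p_{B^a_p}$. ∎

## 3. The linear problem

Let $E$ be a complex Banach space and $Q$ a unit cell. When $Q=Q^+$, we assume that $E=Z\oplus iZ$ is a complexification, and we put $I=(-1,1)$. When $Q=Q^\circ$, all boundary terms and boundary conditions are omitted. Set

$$D=\partial_x+i\partial_y,\qquad\mathcal Tf=\frac1{2\pi z}*f,\qquad\Sigma b(z)=\frac1\pi\int_{\mathbb R}\frac{b(\tau)}{\tau-z}\,d\tau .$$

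For compactly supported $f$ we have $D\mathcal Tf=f$. For compactly supported continuous $Z$-valued $b$, the function $\Sigma b$ is holomorphic in $y>0$, and $\operatorname{Im}\Sigma b$ has boundary values $b$.

For data supported in a fixed disc and $0<\alpha<1$, the following maps are bounded:

$$\mathcal T:L^q\to C^\gamma,\qquad\mathcal T:C^\alpha\to C^{1,\alpha},\qquad\Sigma:C^\alpha(\mathbb R)\to C^\alpha(\mathbb H).$$

These classical bounds pass to any Banach space by applying linear functionals of norm one.

**Lemma 3.** *There is a linear operator $S(a,f,b)$ with $DS=\partial_ya+f$ in $Q$ and $\operatorname{Im}S=b$ on $I$, such that for all $0<\alpha\le\gamma$,*

$$\|S(a,f,b)\|_{C^\alpha(Q)}\le C_\alpha\big(\|a\|_{C^\alpha(Q)}+\|f\|_{L^q(Q)}+\|b\|_{C^\alpha(I)}\big).$$

*Proof.* Let $\mathcal E$ extend Hölder functions from $\bar Q$ or $\bar I$, by composing with the nearest-point projection and multiplying by a cutoff. Put $w_1=\partial_y\mathcal T\mathcal Ea+\mathcal T(1_Qf)$ and $S=w_1+\Sigma\mathcal E(b-\operatorname{Im}w_1|_I)$. ∎

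If $J_1$ is a complex structure on $X$, then $X_{\mathbb C}\cong(X,J_1)\oplus(X,-J_1)$. The reflection $z\mapsto\bar z$ exchanges the Calderón–Zygmund inequalities for the two summands. Thus $\mathrm{CZ}_{k,p}$ is equivalent to the same inequality for functions with values in $(X,J_1)$.

For the rest of Sections 3 and 4, assume that $s\notin\mathbb Z$ or that $E$ has $\mathrm{CZ}_{s,p}$. Fix a real $\chi\in C_c^\infty(I)$ equal to $1$ on $[-\frac34,\frac34]$.

**Lemma 4.** *If $w:Q\to E$ is bounded and continuous, then*

$$\|w\|_{W^{s+1,p}(\frac12Q)}\le C\big(\|Dw\|_{W^{s,p}(Q)}+\|\chi\operatorname{Im}w\|_{B^\sigma_p(\mathbb R)}+\|w\|_\infty\big).$$

*In particular, the left side is finite whenever the right side is.*

*Proof.* Extend $Dw$ to $f\in W^{s,p}(\mathbb R^2)$ supported in a fixed disc containing $\bar Q$. Let $\psi$ be a cutoff equal to $1$ near that disc, and put $w_1=\psi\mathcal Tf$. We claim that $\|w_1\|_{W^{s+1,p}}\le C\|f\|_{W^{s,p}}$.

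For non-integer $s$, Young's inequality and scaling give $\|\mathcal Tf_j\|_p\le C2^{-j}\|f_j\|_p$ for $j\ge1$. The function $\mathcal Tf_0$ and each of its derivatives are bounded by $C\|f\|_1$. The claim follows from (3).

For integer $s$ and smooth $f$, we have $Dw_1=f+(D\psi)\mathcal Tf$. The last term has $C^s$-norm at most $C\|f\|_1$, because the supports of $D\psi$ and $f$ are separated. Apply $\mathrm{CZ}_{s,p}$ and Poincaré's inequality, then approximate a general $f$. This proves the claim.

Next put $b=\chi\operatorname{Im}(w-w_1)$ and $w_2=\Sigma b$. By the trace theorem, $\|b\|_{B^\sigma_p}$ is bounded by the right side of the asserted estimate. The function $\Sigma b_0$ and each of its derivatives are bounded by $C\|b\|_1$. At height $y$, the operator $\Sigma$ has multiplier $2i1_{\xi>0}e^{-y\xi}$. So for $j\ge1$ and integers $0\le l'\le l$, Young's inequality gives

$$\|\nabla^{l'}\Sigma b_j(\cdot+iy)\|_{L^p(\mathbb R)}\le C2^{jl}e^{-c2^jy}\|b_j\|_p .$$

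With $\beta_j=2^{j(l-1/p)}\|b_j\|_p$, Schur's test yields

$$\Big\|\sum_{j\ge1}\Sigma b_j\Big\|^p_{W^{l,p}(\mathbb H)}\le C\int_0^\infty\Big(\sum_j(2^jy)^{1/p}e^{-c2^jy}\beta_j\Big)^p\frac{dy}y\le C\sum_j\beta_j^p .$$

Thus $b\mapsto\sum_{j\ge1}\Sigma b_j$ is bounded from $B_p^{l-1/p}$ to $W^{l,p}(\mathbb H)$ for integers $l\ge1$. By real interpolation this holds for all real $l\ge1$. Hence $\|w_2\|_{W^{s+1,p}(Q)}\le C\|b\|_{B^\sigma_p}$.

Finally, $w-w_1-w_2$ is bounded, continuous, holomorphic in the interior, and $Z$-valued on $[-\frac34,\frac34]$. Schwarz reflection and Cauchy's estimates bound its derivatives on $\frac12Q$ by its supremum. That supremum is controlled because $W^{s+1,p}\subset L^\infty$. ∎

## 4. The nonlinear model problem

Consider

$$Dw+A\partial_yw=g\ \text{ in }Q,\qquad\operatorname{Im}w=F(w)\ \text{ on }I.\tag{5}$$

Here $A\in W^{t,m}(Q;\operatorname{End}_{\mathbb R}E)$ and $g\in W^{s,p}(Q;E)$. The map $F$ sends the unit ball of $E$ to $Z$, and $F(0)=0$. Let $\eta$ be as in Lemma 2.

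**Proposition 5.** *Let $0<\alpha\le\gamma$. There are $\varepsilon,C>0$ with the following property. Suppose that $\|A\|_{W^{t,m}}+\|F\|_{C^r}\le\varepsilon$, that $w$ solves (5), and that either*

*(a) $\|w\|_{C^\alpha(Q)}\le\eta/2$, or*

*(b) $w\in W^{s+1,p}(Q)$ and $\|w\|_\infty\le\eta$.*

*Then $\|w\|_{W^{s+1,p}(\frac12Q)}\le C(1+\|g\|_{W^{s,p}(Q)})$.*

*Proof.* Write $\Gamma=1+\|g\|_{W^{s,p}(Q)}$.

**Step 1: a scale-invariant estimate.** We use a supremum over subcells, in the manner of Simon's absorption argument [Si]. A *subcell* of $Q$ is an open square cell contained in $Q$ or, if $Q=Q^+$, a half-square cell contained in $Q$. Let $\mathcal U$ be the family of cells $U$ such that $2U$ is a subcell. It contains $\frac12Q$. Define

$$N(v)=\sup_{U\in\mathcal U}\|v_U\|_{W^{s+1,p}(Q_U)},\qquad N_0(b)=\sup_{U\in\mathcal U,\ Q_U=Q^+}\|\chi b_U\|_{B^\sigma_p}.$$

For $U\in\mathcal U$, cover $\bar U$ by finitely many cells $\frac12U_l$, with $U_l\in\mathcal U$ and $2U_l\subset2U$. Up to similarity there are only two shapes of $U$, so we can fix one cover for each shape. A partition of unity then gives

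$$N(v)\le C\sup_{U\in\mathcal U}\|v_U\|_{W^{s+1,p}(\frac12Q_U)}.$$

Suppose that $N(v)<\infty$, that $v'$ is bounded and continuous, and that $Dv'=f-A\partial_yv$. Then $D(v'_U)=\rho_Uf_U-A_U\partial_y(v_U)$. Apply Lemma 4 to each $v'_U$, and use (4) and Lemma 1. We obtain

$$N(v')\le C\big(\|f\|_{W^{s,p}(Q)}+\varepsilon N(v)+N_0(\operatorname{Im}v')+\|v'\|_\infty\big).\tag{6}$$

Take $\chi'\in C_c^\infty(I;[0,1])$ equal to $1$ on $\operatorname{supp}\chi$. Then $\chi F(v_U)=\chi F(\chi'v_U)$ on the real axis. Lemma 2 with $a=\sigma$ and the trace theorem give

$$N_0(F(v))\le C\varepsilon N(v)\qquad\text{if }\|v\|_\infty\le\eta.\tag{7}$$

In case (b), $N(w)<\infty$ by (4). So (6) and (7) give $N(w)\le C\Gamma+\frac12N(w)$ for small $\varepsilon$, which proves that case. From now on assume (a).

**Step 2: an iteration converging to $w$.** Define

$$Lv=S\big(-Av,(\partial_yA)v,0\big),\qquad R(v)=Lv+S(0,0,F(v)).$$

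Then $DLv=DR(v)=-A\partial_yv$. On $I$ we have $\operatorname{Im}Lv=0$ and $\operatorname{Im}R(v)=F(v)$. For small $\varepsilon$, Lemma 3 shows that $L$ has norm at most $\frac14$ on $C^\alpha$, and that $\|R(v)\|_{C^\alpha}\le\frac14\|v\|_{C^\alpha}$ when $\|v\|_\infty\le\eta$. Set

$$w^0=0,\qquad w^{n+1}=w-R(w)+R(w^n).$$

By induction, $\|w^n\|_{C^\alpha}\le\eta$. Moreover,

$$Dw^{n+1}=g-A\partial_yw^n,\qquad\operatorname{Im}w^{n+1}=F(w^n)\ \text{ on }I.\tag{8}$$

Put $\alpha'=\alpha\min(1,r-1)$. We have $F(w^n)-F(w)=M_n(w^n-w)$, where

$$M_n=\int_0^1dF\big(w+\tau(w^n-w)\big)\,d\tau,\qquad\|M_n\|_{C^{\alpha'}}\le C\varepsilon .$$

Lemma 3 with exponent $\alpha'$ gives $\|w^{n+1}-w\|_{C^{\alpha'}}\le\frac12\|w^n-w\|_{C^{\alpha'}}$ for small $\varepsilon$. Hence $w^n\to w$ uniformly.

**Step 3: regularity of the boundary values.** By (6), (7) and (8),

$$N(w^{n+1})\le C\Gamma+\tfrac12N(w^n).$$

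Since $N(w^0)=0$, both $N(w^n)$ and $N_0(F(w^n))$ are at most $C\Gamma$ for all $n$. Now $F(w^n)\to\operatorname{Im}w$ uniformly on $I$. Fatou's lemma, applied to the first norm in (3), gives $N_0(\operatorname{Im}w)\le C\Gamma$.

**Step 4: regularity of $w$.** Since $E$ need not be reflexive, we use a convergent series in place of weak compactness. Put $d_0=w-Lw$ and $d_n=L^nd_0$. Then $w=\sum d_n$ uniformly, and $\|d_n\|_\infty\le C4^{-n}$.

We have $Dd_0=g$ and $\operatorname{Im}d_0=\operatorname{Im}w$ on $I$. So (6) with $v=0$ gives $N(d_0)\le C\Gamma$. Next, $Dd_{n+1}=-A\partial_yd_n$ and $\operatorname{Im}d_{n+1}=0$ on $I$. So (6) gives

$$N(d_{n+1})\le\tfrac12N(d_n)+C4^{-n}.$$

Thus $\sum N(d_n)\le C\Gamma$, and the series converges in $W^{s+1,p}(\frac12Q)$. ∎

**Lemma 6.** *Let $E$ be UMD. There is $\varepsilon>0$ such that, if $(i+A)^2=-1$ and $\|A\|_\infty+\operatorname{Lip}F\le\varepsilon$, then every continuous solution of (5) with $\|w\|_\infty<1$ lies in $C^{\gamma/2}(\frac12Q)$.*

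*Proof.* Put $\tilde J=i+A$ and $\Psi=\frac12(1-i\tilde J)=1-\frac i2A$. Then $\Psi\tilde J=i\Psi$, and $\Psi^{\pm1}\in C^\gamma$. The weak equation says

$$\partial_xw+\partial_y(\tilde Jw)=g+(\partial_yA)w\in L^q.$$

Approximating $\Psi$ in $W^{1,q}$ by smooth maps justifies the identity

$$D(\Psi w)=\Psi\big(g+(\partial_yA)w\big)+(\partial_x\Psi)w+(\partial_y\Psi)\tilde Jw .$$

Let $\psi\in C_c^\infty(Q^\circ;[0,1])$ equal $1$ on $\frac12Q^\circ$, and put $v=\psi\Psi w$. Then $Dv\in L^q$. If $Q=Q^\circ$, we have $v=\mathcal TDv\in C^\gamma$ and are done.

If $Q=Q^+$, write $v=e+h$ on $\mathbb H$, where $e=\mathcal T(1_{\mathbb H}Dv)$. The function $h$ is holomorphic, continuous up to $\mathbb R$, and $O(|z|^{-1})$ at infinity. Put $a=2/\gamma$. Since $e\in C^\gamma$ and $\nabla e=O(|z|^{-2})$ at infinity, $\|\Delta_\tau e\|_{L^a(\mathbb R)}=O(|\tau|^\gamma)$ as $\tau\to0$.

Up to sign, $\operatorname{Re}h$ is the Hilbert transform of $\operatorname{Im}h$ on $\mathbb R$. As $Z$ is UMD, it follows that

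$$\|\Delta_\tau v\|_{L^a(\mathbb R)}\le C\|\operatorname{Im}\Delta_\tau v\|_{L^a(\mathbb R)}+O(|\tau|^\gamma).$$

On the real axis, $\Delta_\tau v=\psi\Psi\Delta_\tau w+O(|\tau|^\gamma)$ and $\|\operatorname{Im}\Delta_\tau w\|\le\varepsilon\|\Delta_\tau w\|$. Since $\|\Psi-1\|\le\varepsilon$ and $v$ has compact support,

$$\|\operatorname{Im}\Delta_\tau v\|_{L^a(\mathbb R)}\le C\varepsilon\|\Delta_\tau v\|_{L^a(\mathbb R)}+O(|\tau|^\gamma).$$

The constants $C$ depend only on $E$ and $a$. For small $\varepsilon$ we conclude that $\|\Delta_\tau h\|_{L^a(\mathbb R)}=O(|\tau|^\gamma)$. Hence $h|_{\mathbb R}\in B^\gamma_{a,\infty}\subset C^{\gamma/2}$. Its Poisson integral $h$ lies in $C^{\gamma/2}(\mathbb H)$, which proves the lemma. ∎

## 5. Proofs of Theorem A and Corollary B

### Part (i)

Let $z_1\in\Omega\cap\mathbb R$, $\xi_1=u(z_1)$ and $J_1=J(z_1)$. Let $\phi:V\to Z$ define $\mathcal L$ near $\xi_1$. Put $E=Z\oplus iZ$ and

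$$\Lambda\xi=d\phi(\xi_1)J_1\xi+i\,d\phi(\xi_1)\xi .\tag{9}$$

Then $\Lambda J_1=i\Lambda$. By (2), $d\phi(\xi_1)J_1$ maps $T_{\xi_1}\mathcal L$ isomorphically onto $Z$, and so $\Lambda:X\to E$ is an isomorphism. For $\lambda>0$ and a cell $U$, define

$$\begin{aligned}w&=\lambda^{-1}\Lambda(u_U-\xi_1),&A&=\Lambda(J_U-J_1)\Lambda^{-1},\\ g&=\lambda^{-1}\rho_U\Lambda G_U,&F(e)&=\operatorname{Im}e-\lambda^{-1}\phi(\xi_1+\lambda\Lambda^{-1}e).\end{aligned}\tag{10}$$

This turns (1) into (5). We have $F(0)=0$ and $dF(0)=0$, and $\|F\|_{C^r}\le C\lambda^{\min(1,r-1)}$ for small $\lambda$. Fix $\lambda$ so that $\|F\|_{C^r}\le\varepsilon/2$.

Suppose $u\in C^\alpha$ near $z_1$, where we may assume $\alpha\le\gamma$. Let $U$ be a half-square centred at $z_1$. By (4), $\|A\|_{W^{t,m}}\le C\rho_U^\gamma$. Also $\|w\|_{C^\alpha}\le C\lambda^{-1}\rho_U^\alpha$. For small $\rho_U$, Proposition 5(a) gives $u\in W^{s+1,p}(\frac12U)$.

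At an interior point, argue in the same way with $E=(X,J_1)$, $\Lambda=1$ and an open square $U$.

If $u$ is only continuous and $X$ is UMD, then $\|w\|_\infty\to0$ as $\rho_U\to0$. Lemma 6 shows that $u$ is locally Hölder continuous, so the previous case applies. ∎

### Part (ii)

For $z_1\in\overline{\Omega'}$, make the same construction with $\xi_1=u_0(z_1)$ and $J_1=J_0(z_1)$. Take $\varepsilon$ from Proposition 5 with $\alpha=\gamma$, valid for both shapes of cell if $z_1$ is real. Fix $\lambda$ as before. By continuity of $u_0$ and $J_0$, there are a cell $O\Subset\Omega$ centred at $z_1$ and a $\delta>0$ such that the hypotheses imply

$$\lambda^{-1}\|\Lambda(u-\xi_1)\|\le\eta,\qquad\|\Lambda(J-J_1)\Lambda^{-1}\|\le\varepsilon/16\qquad\text{on }O.$$

Finitely many of the cells $\frac12O$ cover $\overline{\Omega'}$. Take the smallest of the corresponding values of $\delta$. It does not depend on $c$.

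Given $c$, (4) provides $\rho_0>0$ such that $\|A\|_{W^{t,m}}\le\varepsilon/2$ in (10) for every subcell $U$ of $O$ with $\rho_U\le\rho_0$. By part (i), $w\in W^{s+1,p}(Q_U)$. Proposition 5(b) therefore gives

$$\|u_U\|_{W^{s+1,p}(\frac12Q_U)}\le C\big(1+\|\rho_UG_U\|_{W^{s,p}(Q_U)}\big).\tag{11}$$

Cover $\overline{\Omega'}$ by finitely many such cells $\frac12U$, chosen independently of $u,J,G$, and use a partition of unity. ∎

### Part (iii)

Choose the cells $O$ and the number $\delta$ as in part (ii) for $s=t=1$. For $z\in O$, let $\Lambda_z$ be (9) formed with $u(z)$ and $J(z)$. For an interior cell $O$, put $\Lambda_z=\frac12(1-J_1J(z))$ instead. In both cases $\Lambda_z$ is complex linear from $(X,J(z))$ to the fixed space $E$.

We may take $O$ and $\delta$ so small that $\Lambda_z^{\pm1}$ are uniformly bounded. For a boundary cell we also arrange that $u(O)$ stays a fixed distance from $X\setminus V$. These choices do not involve $k$.

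Now fix $s=t=k$ and $c$, and put $\kappa=(k+1)p-2>0$.

**Claim.** If $U$ is a subcell of some $O$, with $\rho_U\le\rho_0$ and $\rho_U^\kappa\int_U\|\nabla^kG\|^p\le1$, then $\|u_U\|_{W^{k+1,p}(\frac14Q_U)}\le C$.

The assumption bounds the $k$th derivatives of $\rho_UG_U$ in $L^p$. The integrals of $\rho_UG_U$ against fixed interior test functions are bounded by the weak equation, because $u$ is bounded and $J_U$ is bounded in $W^{1,q}$. Poincaré's inequality therefore bounds $\rho_UG_U$ in $W^{k,p}(Q_U)$. Then (11) with $s=1$ bounds $u_U$ in $C^\gamma(\frac12Q_U)$.

Apply the proof of part (i) to $u_U$, using the maps $\Lambda_z$. The choices of $\lambda$ and of the radius there depend only on this Hölder bound, on $c$, on $\|\phi\|_{C^r}$ and on the bounds arranged above. So they can be made uniformly, first at the real points and then at the remaining points of $\frac14Q_U$. A bounded number of applications of Proposition 5(a) proves the claim.

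Let $\mu$ be the measure with density $M+\|\nabla^kG\|^p$ on the union of the cells $O$. For $z\in\Omega'$, define $\rho(z)$ by

$$\rho(z)^\kappa\,\mu\big(B(z,\rho(z))\big)=1,$$

where balls are intersected with $\mathbb H$. Take $M$ so large, independently of $G$, that $\rho(z)\le\min(1,\rho_0)$ and each of these balls lies in some $O$.

Write $\rho=\rho(z)$. If $\operatorname{Im}z\ge\rho/16$, put $U=z+\frac\rho{16}Q^\circ$. Otherwise put $U=\operatorname{Re}z+\frac\rho2Q^+$. Then $U\subset B(z,\rho)$ and $B(z,\rho/64)\subset\frac14U$. The claim gives

$$\|u\|^p_{W^{k+1,p}(B(z,\rho/64))}\le C\rho^{-\kappa}.$$

By Vitali's lemma, $\Omega'$ is covered by balls $B(z_l,\rho_l/64)$, with $\rho_l=\rho(z_l)$, such that the balls $B(z_l,\rho_l/320)$ are disjoint. The family is finite, since $\rho$ is bounded below.

From the larger balls $B_l=B(z_l,\rho_l)$, select a disjoint subfamily greedily, in order of increasing radius. Each $B_l$ meets a selected $B_j$ with $\rho_j\le\rho_l$. For fixed $j$ and $n\ge0$, comparison of areas shows that a bounded number of these $l$ satisfy $2^n\le\rho_l/\rho_j<2^{n+1}$. Therefore

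$$\|u\|^p_{W^{k+1,p}(\Omega')}\le C\sum_l\rho_l^{-\kappa}\le C\sum_{j\text{ selected}}\rho_j^{-\kappa}=C\sum_{j\text{ selected}}\mu(B_j)\le C\big(1+\|\nabla^kG\|_p^p\big).\qquad∎$$

### Corollary B

Work in a chart and put $J=\mathcal J\circ u\in W^{1,p}_{\rm loc}$. Theorem A(i) with $s=\frac12$ and $(t,m)=(1,p)$ gives $u\in W^{3/2,p}_{\rm loc}$.

Suppose $u\in W^{s,p}_{\rm loc}$ with $s\in\{\frac32,\frac52,\dots\}$. After translating, rescaling and cutting off, Lemma 2 gives $J\in W^{s,p}_{\rm loc}$. Theorem A(i) with $(t,m)=(s,p)$ then gives $u\in W^{s+1,p}_{\rm loc}$. By induction, $u$ is smooth. ∎

## 6. Proof of Theorem C

**(a)** Let $E=(X,J)$ with $J$ constant, and let $K$ be a closed disc in the interior of $\Omega$. Consider the continuous maps $w$ supported in $K$ with $Dw\in W^{k,p}$. They form a Banach space under $\|w\|_\infty+\|Dw\|_{W^{k,p}}$. Each of them is Hölder continuous, since $w=\mathcal TDw$. After adding a constant in $\mathcal L$, each solves (1).

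If Theorem A(i) held, the closed graph theorem and Poincaré's inequality would give

$$\|\nabla^{k+1}w\|_p\le C\|Dw\|_{W^{k,p}}\le C\|\nabla^kDw\|_p .$$

Translation and scaling remove the restriction on the support. This is $\mathrm{CZ}_{k,p}$.

**(b)** Assume $\mathrm{CZ}_{k,p}$. Apply it to $\psi(z/R)\varphi(z)$, where $\psi$ is a cutoff and $\varphi$ is an $X_{\mathbb C}$-valued trigonometric polynomial. Letting $R\to\infty$ gives

$$\|\partial^{k+1}\varphi\|_{L^p(\mathbb T^2)}\le C\sum_{l=1}^{k+1}\|\partial^{k+1-l}\bar\partial^l\varphi\|_{L^p(\mathbb T^2)}.\tag{12}$$

If $X$ has trivial type, it contains the spaces $\ell_1^n$ uniformly, by Pisier's theorem [HNVW]. Then (12) holds for polynomials with values in $L^1(\mathbb T^2)$. Apply it to $z\mapsto\varphi(z+\cdot)$ with scalar $\varphi$. This yields the scalar inequality (12) with $p=1$. By approximation and scaling, that inequality holds on $C_c^\infty(\mathbb C;\mathbb C)$.

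Ornstein's theorem, in the version for systems [KK], concerns homogeneous constant-coefficient operators $P_1,P_2$ of the same order. It says that $\|P_1\varphi\|_1\le C\|P_2\varphi\|_1$ holds on test functions only if $P_1\varphi$ is a fixed pointwise linear function of $P_2\varphi$. The function $z^{k+1}$ shows that this fails here. So $X$ has nontrivial type.

For the martingale inequality we use Bourgain's transference method [B]. Let $\mathcal B$ be the multiplier $n/\bar n$, where $n\in\mathbb Z^2\setminus\{0\}$ is viewed as a complex number. Inequality (12) says that $\|f\|_p\le C\sum_{l=1}^{k+1}\|\mathcal B^lf\|_p$ for trigonometric polynomials $f$ of mean zero.

By a standard approximation, it suffices to consider finitely many differences $d_j(\theta_1,\dots,\theta_j)$ that are trigonometric polynomials with mean zero in $\theta_j$. Choose $n_j\in\mathbb Z^2\setminus\{0\}$ and a large integer $R$, and put

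$$f(z)=\sum_jd_j(\theta_1+Rn_1\cdot z,\ \dots,\ \theta_j+R^jn_j\cdot z).$$

As $R\to\infty$, the symbol of $\mathcal B$ tends to $\zeta_j=n_j/\bar n_j$ on every frequency of the $j$th term. Taking $L^p$-norms in $\theta$ and passing to the limit gives

$$\Big\|\sum_jd_j\Big\|_p\le C\sum_{l=1}^{k+1}\Big\|\sum_j\zeta_j^ld_j\Big\|_p .$$

By density, this holds for all unimodular $\zeta_j$. For $k=0$ it is the UMD property; this case is known from [GMS]. For general $k$, average over independent uniformly distributed $\zeta_j$. The sequence $(\zeta_j^l)_j$ has the same distribution for every $l\ge1$, and the contraction principle replaces it by random signs.

**(c)** On $\mathbb H$, let

$$u(z)=z+\varepsilon\sum_{j\ge0}2^{-jr}e^{i2^jz}.$$

This function is holomorphic and of class $C^r$. For small $\varepsilon$, the set $\mathcal L=u(\mathbb R)$ is a $C^r$ graph. If $u\in W^{s+1,p}_{\rm loc}(\mathbb H)$, the periodic function $u(x)-x$ lies in $B^\sigma_p(\mathbb T)$. That requires $\sum_j2^{j(\sigma-r)p}<\infty$, which is false.

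**(d)** Put $J(z)(a,b)=(ia,\ ib+\mu(z)\bar a)$. Then $J^2=-1$. For $u=(z,v)$,

$$\partial_xu+J\partial_yu=(0,\ Dv-i\mu).$$

Take $v=\mathcal T(i\mu)$. If $u\in W^{s+1,p}_{\rm loc}$, then $\mu=-iDv\in W^{s,p}$.

**(e)** On $\mathbb H\cap\{|z|<\frac12\}$, the holomorphic function $u=\log\log(1/z)$ is unbounded and lies in $W^{1,2}$. Away from the origin, its boundary values lie in the closed real analytic submanifold

$$\mathbb R\cup\{\log(\tau-i\pi):\tau\in\mathbb R\}.$$

**(f)** Let $H$ be a real Hilbert space with orthonormal basis $e_0,e_1,\dots$. Let $\psi$ be a smooth radial function on $H$, equal to $1$ on the ball of radius $\frac1{20}$ and supported in the ball of radius $\frac1{10}$. Put

$$f(\xi)=\sum_{k,n\ge1}2^{-k^2}n^{-k}\,\psi(2^k\xi-e_n)\cos(n\langle\xi,e_0\rangle).$$

The supports of the terms are disjoint, and locally finite away from $0$. For $k\ge l$, the $l$th derivative of the $(k,n)$ term is $O(2^{kl-k^2})$, uniformly in $n$. Hence $f$ is smooth, and flat at $0$.

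The submanifold

$$\mathcal L=\{(a+if(\xi),\xi):a\in\mathbb R,\ \xi\in H\}\subset\mathbb C\oplus H_{\mathbb C}$$

is totally real. Fix $k$ and put $\tau=2^{-k}/40$. The maps

$$u_n(z)=\big(i2^{-k^2}n^{-k}e^{in\tau z},\ 2^{-k}e_n+\tau ze_0\big)$$

solve (1) on $Q^+$ with $J=i$ and $G=0$. They satisfy $\|u_n\|_\infty\le3\cdot2^{-k}$ and are bounded in $W^{k,\infty}$. Their $W^{k+1,p}(\frac12Q^+)$-norms grow like $n^{1-1/p}$. So for $u_0=0$, the estimate fails at order $k$ whenever $3\cdot2^{-k}\le\delta$. ∎
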